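\documentclass[letterpaper,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\B}{\mathcal B}

\begin{document}

\title{Variable-step energy law and sharp original-energy bounds of Strang splitting for the matrix-valued Allen--Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{65M12, 65M15}
\keywords{Matrix-valued Allen--Cahn equation, Strang splitting, variable time steps, original energy, monotonicity formula}

\begin{abstract}
Strang splitting for the matrix-valued Allen--Cahn equation is known to dissipate a modified energy for every constant time step [arXiv:2508.03992]. We prove that this energy, suitably normalized, is a nonincreasing function of the step and lies below the original energy $E$. This gives an energy law on arbitrary time meshes: enlarging the step costs nothing, and reducing it from $\tau$ to $\sigma$ costs a factor $1+C(\tau^2-\sigma^2)$. We then determine how much $E$ itself can grow. For bounded data, one step multiplies it by at most $1+C\min\{\tau^5,\tau\}$, and any number of equal steps by at most $1+C\min\{\tau^2,\tau\}$. The constants are independent of time, of the interface thickness and of the smoothness of the data. Examples show that all these orders are optimal, that dissipation of $E$ fails for every $\tau>0$, and that there is no strict Lyapunov functional on general meshes.
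\end{abstract}

\maketitle

\section{Introduction}
The matrix-valued Allen--Cahn (MAC) equation \cite{OW,FLWZ} models phase transitions between the two components of the orthogonal group. For $U(t,x)\in\mathbb R^{m\times m}$ on the torus $\Omega=[-\pi,\pi]^d$, it reads
\begin{equation}\label{eq:mac}
\partial_tU=\eps^2\Delta U+f(U),\qquad f(U)=U-UU^\top U.
\end{equation}
It is the $L^2$ gradient flow of the \emph{original energy}
\begin{equation}
E(U)=\int_\Omega\frac{\eps^2}2|\nabla U|^2+\frac14|UU^\top-I|^2\,dx,
\end{equation}
where $|\cdot|$ is the Frobenius norm. The case $m=1$ is the scalar Allen--Cahn equation.

Strang splitting is attractive for \eqref{eq:mac} because both subflows are explicit and obey the maximum principle. Li, Quan and Xu \cite{LQX1,LQX2} found a modified energy that it dissipates, under a step restriction in the matrix case. Quan, Tang and Wang \cite{QTW} removed this restriction. Later work treats inexact diffusion solvers \cite{TAB} and the $\eps$-dependence of long-time Sobolev bounds \cite{LQTW}, both for the scalar equation.

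These energy laws have two limitations. First, the modified energy changes with the step, so the step has to be constant. Quan, Tan and Wu \cite{QTanW} point out that no dissipation law is known on nonuniform meshes, and their bound for $E$ on such meshes contains a factor $e^{2T}$ at time $T$. Second, the modified energy is not $E$. The two are known to agree up to $O(\tau)$ for regular scalar data \cite{LQX1,TAB}, with constants depending on the data. By contrast, exponential time differencing schemes can dissipate $E$ itself; see \cite{LQW}.

This paper addresses both points. Its main results are the following.
\begin{itemize}
\item[(1)] Energy law with variable steps: The normalized modified energy $E_\tau$ is nonincreasing in $\tau$ and satisfies $E_\tau\le E$ (Theorem \ref{thm:mono}). Hence the theorem of \cite{QTW} holds for all nondecreasing step sequences and all data. For bounded data and arbitrary steps (Theorem \ref{thm:law}),
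\[
E_{\tau_{n+1}}(U^{n+1})\le\bigl(1+C(\tau_n^2-\tau_{n+1}^2)_+\bigr)E_{\tau_n}(U^n).
\]
\item[(2)] Original energy: For a constant step, $\sup_nE(U^n)\le(1+\tau)E(U^0)$ for all data. For bounded data,
\[
\sup_nE(U^n)\le(1+C\tau^2)E(U^0),\qquad E(U^{n+1})\le(1+C\tau^5)E(U^n),
\]
with $C$ independent of $\eps$ (Theorems \ref{thm:global} and \ref{thm:five}). For fixed $\eps$ and $d\le3$, the total increase of $E$ on any mesh with steps at most $\bar\tau$ is $o(\bar\tau^2)$ (Theorem \ref{thm:any}).
\item[(3)] Sharpness: For every $\tau$, the energy $E$ can increase at every step. Strict dissipation on general meshes is impossible for any choice of modified energy. The exponents $5$ and $2$ and the linear growth for large $\tau$ cannot be improved (Theorems \ref{thm:rot} and \ref{thm:front}).
\end{itemize}
The modified energy is that of \cite{LQX1,LQX2} up to an additive constant, and its convex--concave structure is taken from \cite{QTW}. Monotonicity in the step has a precedent in the approximate monotonicity of the thresholding energy of Esedo\u{g}lu and Otto \cite{EO}.

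Section \ref{sec:scheme} proves the energy law, Section \ref{sec:orig} bounds the original energy, and Section \ref{sec:sharp} gives the examples. Section \ref{sec:concl} records what remains open.

\section{The Strang splitting scheme with variable time steps}\label{sec:scheme}
We write $X\cdot Y$ for the Frobenius product, $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\|\cdot\|_p$ for the $L^p$ norm. For a scalar function $\varphi$, put $\varphi[X]=\sum_i\varphi(s_i)$, where the $s_i$ are the singular values of $X$. With $A=-\eps^2\Delta$ and $F(s)=\frac14(s^2-1)^2$, we have
\[
E(U)=\tfrac12\|A^{1/2}U\|^2+\int_\Omega F[U]\,dx\in[0,\infty].
\]
The linear and nonlinear flows are (see \cite{LQX2})
\[
L_t=e^{-tA},\qquad N_tX=e^t\bigl(I+(e^{2t}-1)XX^\top\bigr)^{-1/2}X.
\]
Given steps $\tau_0,\tau_1,\ldots>0$, the scheme is
\begin{equation}\label{eq:strang}
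U^{n+1}=S_{\tau_n}U^n,\qquad S_\tau=L_{\tau/2}N_\tau L_{\tau/2}.
\end{equation}
Set $f_\tau(X)=(N_\tau X-X)/\tau$ and
\[
q_\tau(s)=\bigl(1+(e^{2\tau}-1)s^2\bigr)^{1/2},\qquad
w_\tau(s)=\frac{e^\tau s}{q_\tau(s)},\qquad
g_\tau(s)=\frac{(q_\tau(s)-e^\tau)^2}{2(e^{2\tau}-1)}.
\]
The map $N_\tau$ keeps the singular vectors and replaces each $s_i$ by $w_\tau(s_i)$, which lies between $s_i$ and $1$. The operator $L_t$ is an average. Hence, for $M\ge1$, both flows preserve
\[
\B_M=\{U:\ \|U(x)\|_{\rm op}\le M\text{ for a.e. }x\}.
\]
The usual hypothesis $|U^0|\le\sqrt m$ implies $U^0\in\B_{\sqrt m}$.

For $U\in L^2$, define $E_0=E$ and
\begin{equation}\label{eq:Etau}
E_\tau(U)=\frac1{2\tau}\bigl((1-L_\tau)U,U\bigr)+\frac1\tau\int_\Omega g_\tau[L_{\tau/2}U]\,dx\ge0,\qquad\tau>0.
\end{equation}
Since
\begin{equation}\label{eq:gexp}
g_\tau(s)=\frac{s^2}2-\frac{e^\tau}{e^{2\tau}-1}\bigl(q_\tau(s)-1\bigr)+\frac12\tanh\frac\tau2,
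\end{equation}
this is the modified energy of \cite{QTW} plus the constant $\frac{m|\Omega|}{2\tau}\tanh\frac\tau2$. The constant is irrelevant for a fixed step, but it is essential when different steps are compared.

\subsection{Monotonicity of the modified energy in the time step}

\begin{lem}\label{lem:scalar}
Write $q,w,g$ for $q_\tau(s),w_\tau(s),g_\tau(s)$. Then
\begin{gather}
g=\frac{2(e^{2\tau}-1)}{(q+e^\tau)^2}F(s),\qquad q^{-2}g\ge2\tanh(\tau/2)F(w),\label{eq:s1}\\
(w-s)^2=2(1-q^{-2})g,\qquad \partial_\tau g=\frac g{q\sinh\tau}.\label{eq:s2}
\end{gather}
Consequently,
\begin{equation}\label{eq:rho}
\rho_\tau(s):=g-\tau\partial_\tau g-\frac14(w-s)^2
=g\left[\frac12\Bigl(1-\frac1q\Bigr)^2+\frac1q\Bigl(1-\frac\tau{\sinh\tau}\Bigr)\right]\ge0.
\end{equation}
\end{lem}
\begin{proof}
Let $k=e^\tau$ and $\alpha=k^2-1$. The first identity follows from $q^2-k^2=\alpha(s^2-1)$. Since $1-w^2=(1-s^2)/q^2$ and $q\ge1$,
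\[
q^{-2}g=\frac{2\alpha q^2}{(q+k)^2}F(w)\ge\frac{2\alpha}{(1+k)^2}F(w)=2\tanh(\tau/2)F(w).
\]
The formula for $(w-s)^2$ follows from $w-s=s(k-q)/q$ and $s^2=(q^2-1)/\alpha$. Next,
\[
\partial_\tau(q+k)=\frac{k^2(q^2-1)}{\alpha q}+k=\frac{k(kq-1)(q+k)}{\alpha q}.
\]
The logarithmic derivative of $\alpha/(q+k)^2$ is therefore
\[
\frac{2k^2}\alpha-\frac{2k(kq-1)}{\alpha q}=\frac{2k}{\alpha q}=\frac1{q\sinh\tau}.
\]
This proves \eqref{eq:s2}, and substitution gives \eqref{eq:rho}.
\end{proof}

\begin{lem}[Properties of the subflows]\label{lem:flows}
The function $\Phi_\tau(X)=\frac12|X|^2-g_\tau[X]$ is smooth and convex. Its gradient is $N_\tau$, and $0\le DN_\tau\le e^\tau$. Moreover, for $Z\in L^4$,
\begin{equation}\label{eq:jensen}
\int_\Omega F[L_tZ]\,dx\le\int_\Omega F[Z]\,dx+\frac12\bigl(\|Z\|^2-\|L_tZ\|^2\bigr),\qquad E(L_tZ)\le(1+2t)E(Z).
\end{equation}
\end{lem}
\begin{proof}
We argue as in \cite[Section 4.1]{QTW}. Let $\alpha=e^{2\tau}-1$. By \eqref{eq:gexp}, $\Phi_\tau(X)$ equals $\frac{e^\tau}\alpha\Tr(I+\alpha XX^\top)^{1/2}$ plus a constant, so its gradient is $N_\tau$. The trace is the nuclear norm of $[I\ \ \sqrt\alpha X]$ and hence is convex.

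The function $\frac14\Tr(XX^\top)^2$ is convex, being a multiple of the fourth power of a Schatten norm. Its gradient is $X-f(X)$, so $Df\le1$ and $DN_\tau\le e^\tau$. By Jensen's inequality, $L_t$ does not increase the integral of this convex function, which is the first part of \eqref{eq:jensen}. The second part follows from $\|Z\|^2-\|L_tZ\|^2\le2t\|A^{1/2}Z\|^2$.
\end{proof}

\begin{thm}[Monotonicity formula]\label{thm:mono}
Let $U\in L^2$, $\tau>0$, $V=L_{\tau/2}U$ and $\omega(z)=1-e^{-z}(1+z+z^2/2)$. Then
\begin{equation}\label{eq:mono}
-\partial_\tau E_\tau(U)=\frac1{2\tau^2}\bigl(\omega(\tau A)U,U\bigr)+\frac14\|AV-f_\tau(V)\|^2+\frac1{\tau^2}\int_\Omega\rho_\tau[V]\,dx\ge0.
\end{equation}
If $E(U)<\infty$, then $E_\tau(U)\to E(U)$ as $\tau\to0$. For all $0<\sigma\le\tau$,
\begin{equation}\label{eq:order}
\frac\sigma\tau E_\sigma(U)\le E_\tau(U)\le E_\sigma(U)\le E(U).
\end{equation}
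\end{thm}
\begin{proof}
The function $V$ is smooth in $(\tau,x)$ and $\partial_\tau V=-\frac12AV$. The gradient of $g_\tau[\cdot]$ is $-\tau f_\tau$. Hence
\begin{equation}\label{eq:dH}
\partial_\tau\bigl(\tau E_\tau(U)\bigr)=\frac12\bigl(AV,V+\tau f_\tau(V)\bigr)+\int_\Omega(\partial_\tau g_\tau)[V]\,dx.
\end{equation}
The first term equals $\frac{\eps^2}2\sum_j\int\partial_jV\cdot DN_\tau(V)\partial_jV\,dx\ge0$, and the second is nonnegative by \eqref{eq:s2}. This gives the first inequality in \eqref{eq:order}.

Now use $-\tau^2\partial_\tau E_\tau=\tau E_\tau-\tau\partial_\tau(\tau E_\tau)$ and $\tau^2|f_\tau(X)|^2=\sum_i(w_\tau(s_i)-s_i)^2$. From \eqref{eq:Etau}, \eqref{eq:dH} and the definition of $\rho_\tau$, we get
\begin{equation}\label{eq:pre}
\begin{aligned}
-\partial_\tau E_\tau(U)={}&\frac1{2\tau^2}\bigl((1-L_\tau-\tau AL_\tau)U,U\bigr)-\frac12\bigl(AV,f_\tau(V)\bigr)\\
&+\frac14\|f_\tau(V)\|^2+\frac1{\tau^2}\int_\Omega\rho_\tau[V]\,dx.
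\end{aligned}
\end{equation}
Adding and subtracting $\frac14\|AV\|^2=\frac14(A^2L_\tau U,U)$ gives \eqref{eq:mono}. Its three terms are nonnegative, because $\omega\ge0$ on $[0,\infty)$ and $\rho_\tau\ge0$.

Finally, let $U\in H^1\cap L^4$ and $\tau\to0$. The first term of \eqref{eq:Etau} tends to $\frac12\|A^{1/2}U\|^2$. By \eqref{eq:s1}, $g_\tau/\tau\to F$ locally uniformly and $g_\tau/\tau\le CF$ for $\tau\le1$. Since $V\to U$ in $L^4$, the second term tends to $\int F[U]\,dx$.
\end{proof}

\subsection{Energy law for arbitrary time steps}
The first inequality below is the constant-step law of \cite{QTW}. The second links it to the original energy.

\begin{lem}\label{lem:step}
Let $U\in L^2$, $\tau>0$ and $Y=S_\tau U$. Then
\begin{equation}\label{eq:step}
E_\tau(Y)+\frac1{2\tau}\|Y-U\|^2\le E_\tau(U),\qquad E(Y)\le(1+\tau)E_\tau(U).
\end{equation}
\end{lem}
\begin{proof}
We have $\tau E_\tau(U)=\frac12\|U\|^2-\Psi(U)$, where $\Psi(U)=\int\Phi_\tau(L_{\tau/2}U)\,dx$ is convex with gradient $S_\tau$. Thus $\Psi(Y)\ge\Psi(U)+(Y,Y-U)$, which is the first inequality.

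Let $V=L_{\tau/2}U$ and $W=N_\tau V$, so that $Y=L_{\tau/2}W$ and $(V,W)=(U,Y)$. By \eqref{eq:s2}, $g=\frac12(w-s)^2+q^{-2}g$. Together with \eqref{eq:s1}, this gives
\begin{align*}
\tau E_\tau(U)&\ge\frac12\bigl(\|U\|^2-\|V\|^2+\|W-V\|^2\bigr)+2\tanh\frac\tau2\int_\Omega F[W]\,dx\\
&=\frac12\|U-Y\|^2+\frac12\bigl(\|W\|^2-\|Y\|^2\bigr)+2\tanh\frac\tau2\int_\Omega F[W]\,dx.
\end{align*}
On the other hand, $ze^{-z}\le1-e^{-z}$ and \eqref{eq:jensen} give
\[
\tau E(Y)\le\frac{1+\tau}2\bigl(\|W\|^2-\|Y\|^2\bigr)+\tau\int_\Omega F[W]\,dx.
\]
It remains to note that $\tau\le2(1+\tau)\tanh(\tau/2)$, because $\tanh x\ge x/(1+x)$.
\end{proof}

\begin{lem}[Cost of reducing the step]\label{lem:down}
There is a constant $C_M$, depending only on $M$, such that for all $U\in\B_M$, $\tau>0$ and $0\le\sigma\le\tau$,
\[
E_\sigma(S_\tau U)\le\bigl(1+C_M(\tau^2-\sigma^2)\bigr)E_\tau(U).
\]
\end{lem}
\begin{proof}
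Put $V=L_{\tau/2}U$, $Y=S_\tau U$ and $\mathcal E=E_\tau(U)$. By \eqref{eq:order} and \eqref{eq:step}, $E_\sigma(Y)\le\min\{\tau/\sigma,1+\tau\}\mathcal E$. If $\tau\ge1$, this minimum is at most $1+2(\tau^2-\sigma^2)$: use its first entry when $\sigma\ge\tau/2$ and its second otherwise. From now on $\tau\le1$, and $C$ depends only on $M$.

On $\{\|X\|_{\rm op}\le M\}$, the map $f$ is $(1+3M^2)$-Lipschitz and $|f(X)|^2\le4M^2F[X]$. Also $f_r=\frac1r\int_0^rf\circ N_t\,dt$ and $f(N_tX)=DN_t(X)f(X)$. Hence, for $Z\in\B_M\cap H^1$ and $0<r\le1$,
\begin{equation}\label{eq:fr}
\|f_r(Z)\|+\|A^{1/2}f_r(Z)\|+r^{-1}\|f_r(Z)-f(Z)\|\le C\sqrt{E(Z)}.
\end{equation}
If a function $\chi$ satisfies $e^{-z/2}\le\chi(z)\le1$, then $1-\chi(z)\le\sqrt z$. Therefore
\begin{equation}\label{eq:chi}
\|\chi(rA)f_r(Z)-f(Y)\|\le C\sqrt{rE(Z)}+C\|Z-Y\|.
\end{equation}
By Lemma \ref{lem:scalar}, $F\le Cg_r/r$ and $\rho_r\le Cr^3F$ on $[0,M]$. The first bound and $ze^{-z}\le1-e^{-z}$ give $E(V)\le C\mathcal E$. By \eqref{eq:step}, $E(Y)\le2\mathcal E$.

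We first bound $AY-f(Y)$ in terms of $\delta=\|Y-U\|/\tau$. From $Y=L_{\tau/2}(V+\tau f_\tau(V))$ we get $\|Y-V\|\le C\sqrt{\tau\mathcal E}$ and
\[
(1-L_\tau)Y-\tau L_{\tau/2}f_\tau(V)=L_\tau(U-Y).
\]
Apply the multiplier $z/(1-e^{-z})$ with $z=\tau A$. Since $z/(e^z-1)\le1$, we obtain
\[
\|AY-\chi(\tau A)f_\tau(V)\|\le\delta,\qquad\chi(z)=\frac{z/2}{\sinh(z/2)}\in[e^{-z/2},1].
\]
Thus \eqref{eq:chi} gives $\|AY-f(Y)\|\le\delta+C\sqrt{\tau\mathcal E}$.

Now let $0<r\le\tau$, $Z=L_{r/2}Y$ and $h=f_r(Z)$. Then $E(Z)\le4\mathcal E$ and $\|Z-Y\|\le C\sqrt{r\mathcal E}$. Apply \eqref{eq:pre} to $Y$ with step $r$, and use $1-e^{-z}-ze^{-z}\le z^2/2$. With \eqref{eq:fr} and \eqref{eq:chi}, this yields
\begin{align*}
-\partial_rE_r(Y)&\le\frac14\|AY-L_{r/2}h\|^2+\frac14\bigl(\|h\|^2-\|L_{r/2}h\|^2\bigr)+\frac1{r^2}\int_\Omega\rho_r[Z]\,dx\\
&\le\frac14\bigl(\delta+C\sqrt{\tau\mathcal E}\bigr)^2+Cr\mathcal E\le\frac{\delta^2}2+C\tau\mathcal E.
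\end{align*}
Integrating over $(\sigma,\tau)$ and using \eqref{eq:step}, we conclude that
\[
E_\sigma(Y)\le\mathcal E-\frac\tau2\delta^2+(\tau-\sigma)\Bigl(\frac{\delta^2}2+C\tau\mathcal E\Bigr)\le\bigl(1+C(\tau^2-\sigma^2)\bigr)\mathcal E.\qedhere
\]
\end{proof}

\begin{thm}[Energy law with variable steps]\label{thm:law}
Let $U^n$ be given by \eqref{eq:strang} with arbitrary positive steps.
\begin{itemize}
\item[(i)] If $U^0\in L^2$, then at every $n$ with $\tau_{n+1}\ge\tau_n$,
\[
E_{\tau_{n+1}}(U^{n+1})+\frac1{2\tau_n}\|U^{n+1}-U^n\|^2\le E_{\tau_n}(U^n).
\]
\item[(ii)] If $U^0\in\B_M$, then at every $n$,
\[
E_{\tau_{n+1}}(U^{n+1})\le\bigl(1+C_M(\tau_n^2-\tau_{n+1}^2)_+\bigr)E_{\tau_n}(U^n).
\]
In particular, $e^{-C_M\Theta_n}E_{\tau_n}(U^n)$ is nonincreasing, where $\Theta_n=\sum_{k<n}(\tau_k^2-\tau_{k+1}^2)_+$.
\end{itemize}
\end{thm}
\begin{proof}
Part (i) follows from \eqref{eq:order} and \eqref{eq:step}. Part (ii) follows from (i) and Lemma \ref{lem:down}.
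\end{proof}

\begin{rem}
For equal steps, (i) is the dissipation theorem of \cite{QTW}. The factor in (ii) has the right order. Indeed, $U=0$ is a fixed point, and $E_\tau(0)=\frac{m|\Omega|}{2\tau}\tanh\frac\tau2$ is strictly decreasing in $\tau$, with $E_\sigma(0)/E_\tau(0)=1+(\frac1{12}+O(\tau^2))(\tau^2-\sigma^2)$ for $\sigma<\tau$.
\end{rem}

\begin{rem}
Periodicity has not been used. This section and Theorem \ref{thm:global} hold with the same proofs for the Neumann Laplacian on a smooth bounded domain, the boundary condition considered in \cite{QTanW}.
\end{rem}

\section{Uniform stability of the original energy}\label{sec:orig}

\subsection{Global-in-time bound}
\begin{thm}[Global-in-time bound of $E$]\label{thm:global}
Let $E(U^0)<\infty$ and $n\ge0$. If the steps are nondecreasing, then
\[
E(U^{n+1})\le(1+\tau_n)E(U^0).
\]
If $U^0\in\B_M$ and the steps are arbitrary, then
\[
E(U^{n+1})\le\bigl(1+\min\{C_M\tau_n^2,\tau_n\}\bigr)e^{C_M\Theta_n}E(U^0).
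\]
\end{thm}
\begin{proof}
Bound $E(U^{n+1})$ in terms of $E_{\tau_n}(U^n)$ by \eqref{eq:step}, or by Lemma \ref{lem:down} with $\sigma=0$. Then apply Theorem \ref{thm:law} and $E_{\tau_0}(U^0)\le E(U^0)$.
\end{proof}

Here $\Theta_n=0$ for nondecreasing steps. If the steps are at most $\bar\tau$ and form at most $K$ decreasing runs, then $\Theta_n\le K\bar\tau^2$. Since the bound is multiplicative, initial data with interfacial energy $O(\eps)$ keep energy $O(\eps)$ for all time on such meshes.

\subsection{Growth in one step}
Let $\mu(U)=AU-f(U)$ be the $L^2$ gradient of $E$. As in defect-based error analysis \cite{AHKT}, we insert the curve $t\mapsto S_tU$ into the equation. The point of the next lemma is that the defect is controlled by the dissipation and the energy alone.

\begin{lem}[Defect estimate]\label{lem:defect}
There are $\tau_*\in(0,1]$ and $C$, depending only on $M,m,d$, with the following property. Let $U\in\B_M\cap H^1$, $u(t)=S_tU$ and $R=\partial_tu+\mu(u)$. Then, for $\tau\le\tau_*$,
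\[
\int_0^\tau\|R\|^2dt\le\frac14\int_0^\tau\|\mu(u)\|^2dt+C\tau^5E(U)<\infty.
\]
\end{lem}
\begin{proof}
After rescaling $x$, we may take $\eps=1$ on a torus of side $2\pi/\eps$. For periodic $\phi$ and $p\in\{2,4\}$, we use the Gagliardo--Nirenberg and Calder\'on--Zygmund inequalities
\begin{equation}\label{eq:gn}
\|\nabla\phi\|_{2p}^2\le C\|\phi\|_\infty\|\nabla^2\phi\|_p,\qquad\|\nabla^2\phi\|_p\le C\|\Delta\phi\|_p.
\end{equation}
Both are invariant under dilation, so their constants do not depend on $\eps$.

Fix $0<t\le1$ and put $v=L_{t/2}U$, $w=N_tv$. Define
\[
Q(\phi)=\sum_jD^2f(\phi)[\partial_j\phi,\partial_j\phi],\qquad Q_t=\sum_jD^2N_t(v)[\partial_jv,\partial_jv].
\]
Since $N_t=\mathrm{id}+tf+O(t^2)$ in $C^2$ on bounded sets, \eqref{eq:gn} gives
\begin{equation}\label{eq:wv}
\|\Delta(w-v)\|_p\le Ct\|\Delta v\|_p,\qquad\|tQ(w)-Q_t\|\le Ct^2\|\nabla v\|_4^2\le Ct^2\|\Delta v\|.
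\end{equation}
From $DN_t(v)\Delta v=\Delta w-Q_t$ we get $\partial_tu=\Delta u+L_{t/2}(f(w)-\frac12Q_t)$.

For $0\le s\le t/2$, let $\phi=L_sw$ and $\Gamma(s)=L_{t/2-s}f(\phi)$. Then $\Gamma(t/2)=f(u)$ and $\Gamma'(s)=-L_{t/2-s}Q(\phi)$, so
\[
R=\Bigl[\Gamma(0)+\frac t2\Gamma'(0)-\Gamma(t/2)\Bigr]+\frac12L_{t/2}\bigl(tQ(w)-Q_t\bigr).
\]
Because $f$ is cubic,
\[
\Gamma''(s)=L_{t/2-s}\sum_{i,j}\Bigl(2D^2f(\phi)[\partial_{ij}\phi,\partial_{ij}\phi]+4D^3f[\partial_i\phi,\partial_j\phi,\partial_{ij}\phi]\Bigr).
\]
By \eqref{eq:gn} and \eqref{eq:wv}, $\|\Gamma''(s)\|\le C\|\Delta\phi\|_4^2\le C\|\Delta w\|_4^2\le C\|\Delta v\|_4^2$. Taylor's formula then gives
\[
\|R\|\le Ct^2\bigl(\|\Delta v\|_4^2+\|\Delta v\|\bigr).
\]

Let $\xi(s)=\mu(L_sU)$, so that $-\Delta v=\xi(t/2)+f(v)$. Heat smoothing gives $\|\xi(t/2)\|_\infty\le C/t$. By \eqref{eq:jensen}, $\|f(v)\|_4^4\le C\|f(v)\|^2\le CE(U)$. Hence
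\begin{equation}\label{eq:R}
\|R(t)\|^2\le Ct^2\|\xi(t/2)\|^2+Ct^4E(U).
\end{equation}
Moreover, $u-L_tU=L_{t/2}(w-v)$, so \eqref{eq:wv} and \eqref{eq:fr} give
\begin{equation}\label{eq:xi}
\|\mu(u(t))-\xi(t)\|\le Ct\bigl(\|\xi(t/2)\|+\sqrt{E(U)}\bigr).
\end{equation}
Put $J_0=\int_0^\tau\|\xi\|^2dt$ and $J=\int_0^\tau\|\mu(u)\|^2dt$. Since $U\in H^1$, $J_0$ is finite. By \eqref{eq:xi}, $J$ is finite as well, and $J_0\le2J+C\tau^2J_0+C\tau^3E(U)$. For small $\tau$ this gives $J_0\le4J+C\tau^3E(U)$. Now \eqref{eq:R} yields $\int_0^\tau\|R\|^2dt\le C\tau^2J+C\tau^5E(U)$, and we choose $\tau_*$ so that also $C\tau_*^2\le\frac14$.
\end{proof}

\begin{thm}[Fifth-order bound for one step]\label{thm:five}
There is $C=C(M,m,d)$ such that for all $U\in\B_M\cap H^1$ and all $\tau>0$,
\[
E(S_\tau U)\le\bigl(1+\min\{C\tau^5,\tau\}\bigr)E(U).
\]
Thus, if $U^0\in\B_M\cap H^1$ and all steps are at most $\bar\tau$, then $E(U^n)\le e^{C\bar\tau^4t_n}E(U^0)$ with $t_n=\sum_{k<n}\tau_k$.
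\end{thm}
\begin{proof}
The factor $1+\tau$ is in Theorem \ref{thm:global}, and it also settles the case $\tau>\tau_*$. Let $\tau\le\tau_*$. For $t>0$,
\begin{equation}\label{eq:dE}
\frac d{dt}E(u)=\bigl(\mu(u),R-\mu(u)\bigr)\le-\frac34\|\mu(u)\|^2+\|R\|^2.
\end{equation}
By \eqref{eq:fr}, $u(t)\to U$ in $H^1$ as $t\to0$. As $u(t)\in\B_M$, this implies $E(u(t))\to E(U)$. Integration and Lemma \ref{lem:defect} give
\begin{equation}\label{eq:five}
E(S_\tau U)+\frac12\int_0^\tau\|\mu(u)\|^2dt\le(1+C\tau^5)E(U),
\end{equation}
and the claim follows.
\end{proof}

\subsection{Arbitrary meshes and infinite time}
If the constants may depend on $\eps$, then neither $\Theta_n$ nor $t_n$ is needed. We use the {\L}ojasiewicz--Simon inequality \cite{Simon,Chill} in the following form. Let $E$ be real analytic on a Hilbert space $H$, and let $U_*$ be a critical point at which $E''(U_*):H\to H^*$ is Fredholm. Then, for some $\nu\in(1,2]$, we have $|E(U)-E(U_*)|\le C\|E'(U)\|_{H^*}^\nu$ near $U_*$. For $d\le3$ this applies with $H=H^1$, since $E$ is a continuous polynomial and $E''(U_*)$ is a compact perturbation of $A+1$.

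\begin{thm}[Global-in-time bound on arbitrary meshes]\label{thm:any}
Fix $d\le3$, $m$, $\eps$, $M$ and $E_*$. There are $\nu>1$ and $C,\tau_{**}>0$ such that, if $U^0\in\B_M$, $E(U^0)\le E_*$ and $\tau_n\le\bar\tau\le\tau_{**}$ for all $n$, then
\[
\sup_nE(U^n)\le E(U^0)+C\bar\tau^{2\nu}.
\]
\end{thm}
\begin{proof}
A sequence in $\B_M$ along which $\|\mu\|\to0$ is bounded in $H^2$, so a subsequence converges in $H^1$ to a critical point. In particular, the critical points in $\B_M$ form a compact set. Cover it by finitely many {\L}ojasiewicz--Simon neighborhoods. We obtain a finite set $\mathcal C\subset\mathbb R$ and $\nu\in(1,2]$ such that
\[
\operatorname{dist}(E(U),\mathcal C)\le C\|\mu(U)\|^\nu
\]
whenever $U\in\B_M$ and $\|\mu(U)\|$ is small enough.

Suppose that $E(U^k)\le E_*+1$ and $E(U^{k+1})>E(U^k)$, and put $u(t)=S_tU^k$. By \eqref{eq:five} and Lemma \ref{lem:defect},
\[
\int_0^{\tau_k}\bigl(\|\mu(u)\|^2+\|R\|^2\bigr)\,dt\le C\tau_k^5.
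\]
Hence $\|\mu(u(t))\|\le C\tau_k^2$ for some $t\in(0,\tau_k]$. By the identity in \eqref{eq:dE}, $E(u)$ varies by at most $C\tau_k^5$ on $[0,\tau_k]$. So, for small $\tau_{**}$, the interval $[E(U^k),E(U^{k+1})]$ lies in the $C\bar\tau^{2\nu}$-neighborhood of $\mathcal C$.

Assume inductively that $E(U^k)\le E_*+1$ for $k<n$. If $E(U^n)>E(U^0)$, then the intervals belonging to the increasing steps cover $[E(U^0),E(U^n)]$. Its length is therefore at most $2C(\#\mathcal C)\bar\tau^{2\nu}$. This is at most $1$ for small $\tau_{**}$, which closes the induction.
\end{proof}

\section{Sharpness of the estimates}\label{sec:sharp}

\subsection{Rotating states}
It is well known that splitting displaces steady states; see \cite{SGMS}. For the MAC equation the displacement can be computed exactly.

\begin{thm}[Failure of exact dissipation]\label{thm:rot}
Let $m\ge2$, $0<\eps<1$ and $b=1-\eps^2$. Each of the following holds for suitable smooth data in $\B_1$.
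\begin{itemize}
\item[(i)] For any constant step $\tau>0$, we have $E(U^{n+1})>E(U^n)$ for all $n\ge0$.
\item[(ii)] For any positive steps $\sigma\ne\tau$, we have $S_\sigma S_\tau U=U\ne S_\tau U$.
\item[(iii)] As $\tau\to0$, we have $E(S_\tau U)/E(U)=1+\frac1{36}b^3(1-b^2)\tau^5+o(\tau^5)$, with $U$ depending on $\tau$.
\item[(iv)] For $\tau=\eps^{-2}$, we have $E(S_\tau U)\ge\frac\tau6E(U)>0$.
\end{itemize}
\end{thm}
\begin{proof}
For $0<p\le1$, let
\[
U_p=\sqrt p\begin{pmatrix}\cos x_1&-\sin x_1\\\sin x_1&\cos x_1\end{pmatrix}\oplus I_{m-2},\qquad\text{so that}\quad
E(U_p)=\frac{|\Omega|}2\bigl[(p-b)^2+1-b^2\bigr].
\]
Both subflows preserve this family. The operator $L_{\tau/2}$ multiplies $1/p$ by $e^{(1-b)\tau}$, and $N_\tau$ sends $1/p$ to $1+e^{-2\tau}(1/p-1)$. Thus $S_\tau U_p=U_{p'}$, where
\begin{equation}\label{eq:p}
\frac1{p'}-\frac1{p_\tau}=e^{-2b\tau}\Bigl(\frac1p-\frac1{p_\tau}\Bigr),\qquad p_\tau=\frac{\sinh b\tau}{\sinh\tau}.
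\end{equation}
Since $x\coth x$ is increasing, $p_\tau$ is strictly decreasing in $\tau$, and $p_\tau<b$.

For (i), start from $p=b$. The iterates decrease strictly towards $p_\tau$, so $E$ increases strictly.

For (ii), note that $S_\tau$ and $S_\sigma$ act on $1/p$ as increasing affine contractions with distinct fixed points. Their composition has a fixed point between these two. If it were fixed by $S_\tau$, it would also be fixed by $S_\sigma$, which is impossible.

For (iii), let $\eta=b-p_\tau\sim\frac16b(1-b^2)\tau^2$ and $p=b-\eta/2$. By \eqref{eq:p}, $p-p'\sim b\tau\eta$. Hence $(p'-b)^2-(p-b)^2\sim b\tau\eta^2$, and division by $1-b^2+o(1)$ gives the claim.

For (iv), take $p=1$. Then $E(U_1)=|\Omega|/\tau$ and $p'\le e^{-1}$, so $E(U_{p'})\ge\frac12(1-e^{-1})^2|\Omega|\ge|\Omega|/6$.
\end{proof}

\begin{rem}
Along the orbit in (ii), every function of finitely many consecutive iterates and steps is periodic in $n$. No such function can therefore decrease strictly whenever $U^{n+1}\ne U^n$. This holds however small the steps are, and however close to $1$ their ratio is.
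\end{rem}

\subsection{Coexisting phases}
For small $\tau$, rotating states gain only $O(\tau^4)$ in energy over all time. To reach order $\tau^2$, we use two phases that $E$ and $E_\tau$ rank in opposite order.

\begin{thm}[Optimality of the global-in-time bound]\label{thm:front}
Let $d\ge2$ and $m\ge4$. For every sufficiently small constant step $\tau$, there are $\eps>0$, a smooth $U^0\in\B_1$ and $n$ such that
\[
E(U^n)\ge\Bigl(1+\frac{\tau^2}{400}\Bigr)E(U^0)>0.
\]
\end{thm}
\begin{proof}
\emph{Step 1: Reduction.} Define $b>0$ by $2b^2=1+\tau^2/48$, and let $p_\tau$ be given by \eqref{eq:p} with this $b$. Put $a=1-b$ and $\eps=\sqrt a/\kappa$ with $\kappa\in\mathbb N$. Regard complex $2\times2$ matrices as real $4\times4$ matrices, and consider
\[
U=(\Lambda X\Lambda)\oplus I_{m-4},\qquad\Lambda=\diag(1,e^{i\kappa x_2}),\qquad X=\begin{pmatrix}\xi&\eta\\\eta&\zeta\end{pmatrix}.
\]
Here $X$ is real and depends only on $y=x_1/\eps$, which ranges over a circle of length $\ell=2\pi/\eps$. This class is invariant under both subflows. The map $N_\tau$ acts directly on $X$, and $L_t$ acts as $e^{-tB}G_t$, where $G_t=e^{t\partial_y^2}$ and $B$ multiplies $\xi,\eta,\zeta$ by $0,a,4a$.

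Let $\langle\cdot\rangle$ denote the average in $y$, and let $V=e^{-\tau B/2}G_{\tau/2}X$. After division by $2|\Omega|$, the energies $E$ and $E_\tau$ become
\[
\mathsf E(X)=\bigl\langle\tfrac12|X'|^2+P(X)\bigr\rangle,\qquad\mathsf E_\tau(X)=\mathcal K+\langle P_\tau(V)\rangle,
\]
where $\mathcal K=\frac1{2\tau}\langle|X|^2-|G_{\tau/2}X|^2\rangle$ and
\[
P(X)=\tfrac12BX\cdot X+F[X],\qquad\tau P_\tau(V)=\tfrac12(e^{\tau B}-1)V\cdot V+g_\tau[V].
\]
We note that
\begin{equation}\label{eq:K}
\tfrac12\langle|V'|^2\rangle\le\mathcal K\le\tfrac12\langle|X'|^2\rangle,\qquad\tau\nabla P_\tau(V)=e^{\tau B}V-N_\tau V.
\end{equation}

\emph{Step 2: The wells.} As $\tau\to0$, both $P$ and $P_\tau$ converge in $C^2_{\rm loc}$ to the function $P_*$ obtained from $P$ by setting $b=2^{-1/2}$. With $\gamma=3-2\sqrt2>0$, expansion gives
\[
4P_*-1=(\xi^2+\sqrt2\eta^2-1)^2+\gamma\xi^2\eta^2+\eta^2(\xi+2\zeta)^2+\zeta^4+2\gamma\zeta^2.
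\]
Thus $P_*$ has exactly four minimizers, all nondegenerate. We call $(\xi,\eta,\zeta)=(\pm1,0,0)$ the wells of type 1, and $(0,\pm2^{-1/4},0)$ the wells of type 2.

Fix $\delta>0$ such that the closed $2\delta$-balls about the wells are disjoint and $D^2P_*>0$ on them. For small $\tau$, both $P$ and $P_\tau$ are convex on each of these balls. On the part of $\{\|X\|_{\rm op}\le1\}$ outside the $\delta$-balls, both exceed $\frac14$ by a fixed positive amount.

The points $(\pm1,0,0)$ are critical for both functions. The points $(0,\pm\sqrt b,0)$ are critical for $P$. By \eqref{eq:K}, the points $(0,\pm s,0)$ with $s^2=e^{-a\tau}p_\tau$ are critical for $P_\tau$, because $q_\tau(s)=e^{b\tau}$. Evaluating at these points, we find the minima $e_j$ of $P$ and $\tilde e_j$ of $P_\tau$ on the balls of type $j$:
\[
e_1=\frac14,\quad e_2=\frac{1-b^2}2,\qquad
\tilde e_1=\frac{\cosh\tau-1}{2\tau\sinh\tau},\quad\tilde e_2=\frac{\cosh\tau-\cosh b\tau}{\tau\sinh\tau}.
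\]
Our choice of $b$ gives
\begin{equation}\label{eq:gap}
e_1-e_2=\frac{\tau^2}{192},\qquad\beta:=\tilde e_2-\tilde e_1=\frac{\tau^2}{192}+O(\tau^4)>0.
\end{equation}

\emph{Step 3: Initial data and limit.} Fix a small $\tau$. From now on, $o(1)$ refers to $\kappa\to\infty$. Let $X^0$ equal $(1,0,0)$ and $(0,\sqrt{p_\tau},0)$ on two arcs of length $\ell/2-1$, joined by fixed smooth convex interpolations of length $1$. Then $U^0\in\B_1$ and $\langle|(X^0)'|^2\rangle=o(1)$. Hence
\begin{equation}\label{eq:init}
\mathsf E_\tau(X^0)=\frac{\tilde e_1+\tilde e_2}2+o(1),\qquad
\mathsf E(X^0)=\frac{e_1+e_2}2+\frac{(b-p_\tau)^2}4+o(1).
\end{equation}
By heat smoothing, the iterates $X^n$ are bounded in $C^2$. By \eqref{eq:step}, $X^{n+1}-X^n\to0$ in $L^2$. A subsequence therefore converges in $C^1$ to a smooth fixed point $X$ of the scheme, with $\mathsf E_\tau(X)\le\mathsf E_\tau(X^0)$. Below, $V$ and $\mathcal K$ refer to this $X$.

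\emph{Step 4: A first integral.} Put $Z=e^{-\tau B/2}N_\tau V$. The fixed point equation gives $e^{\tau B/2}V=G_\tau Z$. By \eqref{eq:K}, $\tau(P_\tau(V))'=(G_\tau Z)'\cdot(G_\tau Z-Z)$, and hence
\[
\Bigl(\tau P_\tau(V)-\frac12|G_\tau Z-Z|^2\Bigr)'=Z'\cdot(G_\tau Z-Z).
\]
Let $k(h)=\int_h^\infty(4\pi\tau)^{-1/2}e^{-r^2/(4\tau)}dr$. Then $\int_0^\infty hk(h)\,dh=\tau/2$ and
\[
(G_\tau Z-Z)(y)=\int_0^\infty k(h)\bigl[Z'(y+h)-Z'(y-h)\bigr]dh.
\]
It follows that $Z'\cdot(G_\tau Z-Z)=T'$, where
\[
T(y)=\int_0^\infty k(h)\int_0^hZ'(y+r)\cdot Z'(y+r-h)\,dr\,dh.
\]
So $\tau(P_\tau(V)-c_0)=\frac12|G_\tau Z-Z|^2+T$ for some constant $c_0$. We have $\langle|T|\rangle\le\frac\tau2\langle|Z'|^2\rangle$ and $\langle|G_\tau Z-Z|^2\rangle\le\tau\langle|Z'|^2\rangle$. Since $|Z'|\le e^\tau|V'|$ and $\tau$ is small, \eqref{eq:K} gives
\begin{equation}\label{eq:first}
\langle|P_\tau(V)-c_0|\rangle\le e^{2\tau}\langle|V'|^2\rangle\le3\mathcal K.
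\end{equation}

\emph{Step 5: Phase 2 has shrunk.} Let $j(y)=2$ if $V(y)$ lies within $2\delta$ of a well of type 2, and $j(y)=1$ otherwise. Let $\theta$ be the fraction of the circle on which $j=2$. By Step 2, $P_\tau(V)\ge\tilde e_j$ pointwise. By \eqref{eq:init},
\[
\langle P_\tau(V)-\tilde e_j\rangle+\mathcal K\le(\tfrac12-\theta)\beta+o(1).
\]
Combining this with \eqref{eq:first}, we obtain
\[
\min\{\theta,1-\theta\}\,\beta\le\langle|\tilde e_j-c_0|\rangle\le\langle P_\tau(V)-\tilde e_j\rangle+3\mathcal K\le3(\tfrac12-\theta)\beta+o(1).
\]
For large $\kappa$ this excludes $\theta\ge\frac12$, and it then gives $\theta\le\frac38+o(1)$.

\emph{Step 6: The original energy has grown.} By Step 2, $P(X)\ge e_2$ everywhere, and $P(X)\ge e_1$ wherever $j=1$ and $|X-V|\le\delta$. Write
\[
X-V=(1-e^{-\tau B/2})X+e^{-\tau B/2}(X-G_{\tau/2}X).
\]
For small $\tau$, the first term has norm at most $\delta/2$. The second has mean square at most $\frac\tau2\langle|X'|^2\rangle$. Hence $|X-V|>\delta$ on a fraction at most $2\tau\delta^{-2}\langle|X'|^2\rangle$ of the circle. For small $\tau$, therefore,
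\[
\mathsf E(X)\ge\tfrac12\langle|X'|^2\rangle+e_1-(e_1-e_2)\bigl(\theta+2\tau\delta^{-2}\langle|X'|^2\rangle\bigr)\ge e_1-\theta(e_1-e_2).
\]
Using \eqref{eq:gap}, \eqref{eq:init} and $b-p_\tau=O(\tau^2)$, we get
\[
\mathsf E(X)-\mathsf E(X^0)\ge\frac18\cdot\frac{\tau^2}{192}-O(\tau^4)-o(1).
\]
For small $\tau$ and large $\kappa$ we have $0<\mathsf E(X^0)\le\frac14$, and so $\mathsf E(X)>(1+\tau^2/400)\mathsf E(X^0)$. Since $\mathsf E(X^n)\to\mathsf E(X)$ along a subsequence, the theorem follows.
\end{proof}

\section{Conclusion and discussions}\label{sec:concl}
The monotonicity formula \eqref{eq:mono} extends the energy law of Strang splitting to variable steps and transfers it to the original energy. For a constant step, the resulting bounds have the exact order for every $\tau>0$. Indeed, take suprema over $\eps>0$ and over $U\in\B_1$ with $0<E(U)<\infty$. Then
\begin{align*}
\sup\frac{E(S_\tau U)}{E(U)}-1&\asymp\min\{\tau^5,\tau\}&&(m\ge2),\\
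\sup\,\sup_{n\ge1}\frac{E(S_\tau^nU)}{E(U)}-1&\asymp\min\{\tau^2,\tau\}&&(m\ge4,\ d\ge2).
\end{align*}
The upper bounds are Theorems \ref{thm:five} and \ref{thm:global}. The lower bounds for small and large $\tau$ are Theorems \ref{thm:rot}(iii)--(iv) and \ref{thm:front}. For intermediate $\tau$ they follow from Theorem \ref{thm:rot}(i), where the gain in the first step is positive and continuous in $\tau$.

Two questions are not settled here. The first is whether $\sup_nE(U^n)\le(1+C\bar\tau^2)E(U^0)$ holds with $C$ independent of $\eps$ on meshes that oscillate indefinitely. Theorem \ref{thm:five} gives this up to times of order $\bar\tau^{-2}$, and Theorem \ref{thm:any} covers all times only for fixed $\eps$. The second is whether the exponent $2$ remains optimal when $m\le3$ or $d=1$.

\end{document}
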